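\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathscr U}
\newcommand{\PP}{\mathscr P}
\newcommand{\eps}{\varepsilon}
\newcommand{\DN}{(\mathrm{DN})}
\newcommand{\uDN}{(\underline{\mathrm{DN}})}
\newcommand{\emb}{\hookrightarrow}

\begin{document}

\title[Diametral and linear dimensions]{Diametral and linear dimensions of spaces of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diametral dimension was invented to decide which spaces of holomorphic functions embed into each other.
We solve this problem for all connected Stein manifolds. In each dimension $d$ the diametral dimension of $H(M)$ takes only two values,
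and up to mutual embedding $H(M)$ is one of the spaces $H(\C^d)$, $H(\D\times\C^{d-1})$, and $H(\D^d)$.
The bounded plurisubharmonic functions on $M$ decide which.
More generally, we characterize the closed subspaces of $H(M)$, and we determine when $H(M)$ has a prominent set in the sense of Terzio\u{g}lu.
\end{abstract}

\maketitle

\section{Diametral dimensions of Stein manifolds}

For Fr\'echet spaces we write $X\emb Y$ if $X$ is isomorphic to a closed subspace of $Y$. Following Banach, $X$ and $Y$ have the same
{\em linear dimension} if $X\emb Y$ and $Y\emb X$. The classical obstruction to embeddings is built from the Kolmogorov widths
\[
  \delta_n(V,U)=\inf\{\delta>0: V\subseteq \delta U+L \text{ for a subspace $L$ with } \dim L\le n\}.
\]
If $\UU_0(X)$ denotes the absolutely convex $0$-neighbourhoods, the {\em diametral dimension} of $X$ is
\[
  \Delta(X)=\{\xi\in\R^{\N_0}: \forall\, U\in\UU_0(X)\ \exists\, V\in\UU_0(X)\quad \xi_n\delta_n(V,U)\to 0\}.
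\]
For unit balls of Hilbert norms with a compact linking map, the widths are the singular numbers of that map.
The min-max principle therefore gives $\Delta(Y)\subseteq\Delta(X)$ whenever $X\emb Y$ and $Y$ is nuclear.

Throughout, $M$ and $N$ are connected Stein manifolds of positive dimension, and $H(M)$ is the nuclear Fr\'echet space of holomorphic functions on $M$.
By Taylor expansion, $H(\D^d)$ and $H(\C^d)$ are the power series spaces $\Lambda_0(\alpha)$ and $\Lambda_\infty(\alpha)$ of finite and infinite type for
$\alpha_n=(n+1)^{1/d}$. Their diametral dimensions consist of the sequences with $\log^+|\xi_n|=o(n^{1/d})$ and $\log^+|\xi_n|=O(n^{1/d})$, respectively, so that
\begin{equation}\label{chain}
  \Delta(H(\C))\supsetneq\Delta(H(\D))\supsetneq\Delta(H(\C^2))\supsetneq\Delta(H(\D^2))\supsetneq\cdots.
\end{equation}
Distinguishing such spaces was the purpose for which Pe{\l}czy\'nski \cite{Pe57} and Kolmogorov \cite{Ko58} introduced invariants of this kind.

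For a general $M$ of dimension $d$, Aytuna, Krone, and Terzio\u{g}lu \cite{AKT90} proved
\[
  H(\C^d)\emb H(M)\emb H(\D^d).
\]
Hence $\Delta(H(M))$ lies between $\Delta(H(\D^d))$ and $\Delta(H(\C^d))$. They also showed that
\begin{equation}\label{akt}
  \Delta(H(M))=\Delta(H(\C^d)) \ \Longrightarrow\ \text{$H(M)$ has a complemented copy of $H(\C^d)$.}
\end{equation}
This leaves open which intermediate values occur, what the other extreme value implies, and when $H(M)\emb H(N)$.
The other extreme was studied by Aytuna \cite{Ay16} for the related approximate diametral dimension.
Do\u{g}an \cite{Do24} constructed nuclear K\"othe spaces which share the usual invariants $\uDN$ and $(\Omega)$ of $H(M)$ and have the diametral dimension of the associated
power series space of finite type, but contain no copy of it. These invariants alone thus cannot settle the matter.

We answer all three questions in terms of plurisubharmonic (psh) functions. Recall that $M$ is {\em parabolic} if all bounded psh functions on $M$ are constant.
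We say that $M$ has {\em positive capacity} if $(dd^cu)^d\ne0$ for some bounded psh function $u$ on $M$, and {\em zero capacity} otherwise.
For $d\ge2$ the manifold $\D\times\C^{d-1}$ has zero capacity without being parabolic.
In this section we show that no intermediate diametral dimension occurs, and that positive capacity forces a complemented copy of $H(\D^d)$ (theorem \ref{dichotomy}).
In the next one we describe all closed subspaces of $H(M)$ (theorem \ref{subspaces}) and deduce our main result: the three cases just distinguished are exactly
the linear dimensions of the spaces $H(M)$ (theorem \ref{main}).

We use some known theorems. A Fr\'echet space with a fundamental sequence of seminorms has $\uDN$ if
\[
  \exists\, p\ \forall\, k\ \exists\, l,\ \theta\in(0,1),\ C>0\qquad \|\cdot\|_k\le C\,\|\cdot\|_p^{\theta}\,\|\cdot\|_l^{1-\theta},
\]
and it has $\DN$ if one can always take $\theta=1/2$. Both properties pass to subspaces.
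By Vogt \cite{Vo82} and Vogt and Wagner \cite{VW81}, every Fr\'echet space $X$ satisfies
\begin{align}
  X\emb H(\D^d) &\iff X \text{ has } \uDN \text{ and } \Delta(H(\D^d))\subseteq\Delta(X),\label{vogt}\\
  X\emb H(\C^d) &\iff X \text{ has } \DN \text{ and } \Delta(H(\C^d))\subseteq\Delta(X)\label{vogtwagner}
\end{align}
(there the inclusions are phrased as nuclearity conditions). By \cite{AKT89}, which builds on work of Zakharyuta,
\begin{equation}\label{parabolic}
  M \text{ is parabolic}\iff H(M)\text{ has }\DN\iff H(M)\cong H(\C^d).
\end{equation}

Finally, we need the solution of Kolmogorov's problem on widths. Fix a smooth strictly psh exhaustion $\varphi$ of $M$ and $x_0\in M$.
For a regular value $r>\varphi(x_0)$ let $G(r)$ be the component of $\{\varphi<r\}$ containing $x_0$. The relative capacity \cite{BT82} of a compact set $K\subseteq G$ is
\[
  C(K,G)=\sup\left\{\int_K(dd^cu)^d: u \text{ psh on } G,\ -1\le u\le0\right\}.
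\]
For regular values $r<r'$, the widths $w_n$ of the unit ball of $H^\infty(G(r'))$ in the space of continuous functions on $\overline{G(r)}$ satisfy
\[
  n^{-1/d}\log(1/w_n)\to \kappa_d\, C\big(\overline{G(r)},G(r')\big)^{-1/d}\in(0,\infty),
\]
where $\kappa_d>0$ depends only on $d$. This is due to Zakharyuta and Nivoche \cite{Ni04}, see also \cite{Po03,BN22}.
For Stein manifolds we refer to \cite{Za11} and, in the equivalent formulation for metric entropy, to Finski \cite{Fi26}.

Take regular values $r_0<r_1<\cdots\to\infty$ and put $G_k=G(r_k)$. Let $\|\cdot\|_k$ be the norm of $L^2(G_k)$ for a fixed volume form,
and $U_k$ its unit ball in $H(M)$. Supremum norms and $L^2$-norms dominate each other after an arbitrarily small change of the domains.
Moreover, functions holomorphic near $\overline{G(r)}$ are uniform limits of global ones, and the capacity above is continuous in the regular values $r$ and $r'$.
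For $k<l$ we thus have
\begin{equation}\label{widths}
  n^{-1/d}\log\big(1/\delta_n(U_l,U_k)\big)\to\mu(k,l):=\kappa_d\,C(\overline{G_k},G_l)^{-1/d}.
\end{equation}
As $G_{k+1}$ is connected, the three circles theorem gives $\theta_k\in(0,1)$ and $C_k>0$ with
\begin{equation}\label{circles}
  \|f\|_k\le C_k\|f\|_0^{\theta_k}\|f\|_{k+1}^{1-\theta_k}\quad\text{for all } f\in H(M).
\end{equation}
In particular, $H(M)$ has $\uDN$.

\begin{Prop}\label{zero}
$M$ has positive capacity if and only if $\sup_l\mu(k,l)<\infty$ for some $k$. If $M$ has zero capacity then $\Delta(H(M))=\Delta(H(\C^d))$.
\end{Prop}

\begin{proof}
Let $u$ be psh on $M$ with $-1\le u\le 0$ and $(dd^cu)^d\ne 0$. For large $k$ the integral $\int_{G_k}(dd^cu)^d$ is positive,
and it is a lower bound for all $C(\overline{G_k},G_l)$.

Conversely, fix $k$. The relative extremal functions $u_l$ of $\overline{G_k}$ in $G_l$ decrease to a psh function $u$ on $M$ with $-1\le u\le0$.
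The measures $(dd^cu_l)^d$ live on $\overline{G_k}$ and have mass $C(\overline{G_k},G_l)$. By the convergence theorem of Bedford and Taylor \cite{BT82},
the mass of $(dd^cu)^d$ is at least $\inf_l C(\overline{G_k},G_l)$. This proves the equivalence.

In the case of zero capacity all $\mu(k,l)$ are finite and tend to $\infty$ as $l\to\infty$. By \eqref{widths}, $\Delta(H(M))$ then consists of the sequences
with $\log^+|\xi_n|=O(n^{1/d})$.
\end{proof}

For positive capacity we need many functionals whose dual norms stabilize at the same rate. They come from a comparison of determinants, as in Horn's inequality for singular numbers.
It is essential here that \eqref{widths} is a limit and not merely a two-sided estimate.

\begin{Prop}\label{positive}
If $M$ has positive capacity then $H(M)$ has a complemented subspace isomorphic to $H(\D^d)$.
\end{Prop}

\begin{proof}
Discarding finitely many $G_k$ we may assume $\mu=\sup_l\mu(0,l)<\infty$. Put $c=\mu(0,1)/3$ and choose $0<l(1)<l(2)<\cdots$ with
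\[
  \mu-\mu(0,l(q))<2^{-q-3}/q.
\]
Let $X_k$ be the completion of $(H(M),\|\cdot\|_k)$ and $\|\cdot\|_k^*$ the dual norm. We first prove the following claim.

\medskip

Let $Q\in\N$ and $K=l(Q)$. For all large even $n$ there is a subspace $F\subseteq X_K$ with $\dim F\ge n/4$ such that, for every $f\in F$ with $\|f\|_K=1$,
the functional $\xi_f=\langle\cdot,f\rangle_K$ is $\|\cdot\|_0$-continuous and
\begin{equation}\label{claim}
  \|f\|_0\le \exp(-cn^{1/d}),\qquad \|\xi_f\|^*_{l(q)}\le \exp(n^{1/d}/q)\quad\text{for } q\le Q.
\end{equation}

\medskip

Indeed, a Schmidt representation of $X_K\to X_0$ gives an orthonormal system $(e_i)_{i\in\N_0}$ in $X_K$ which is orthogonal in $X_0$, with
$\|e_i\|_0=s_i:=\delta_i(U_K,U_0)$. The functionals $\xi_{e_i}=s_i^{-2}\langle\cdot,e_i\rangle_0$ are orthonormal for $\|\cdot\|_K^*$ and orthogonal for $\|\cdot\|_0^*$, with
$\|\xi_{e_i}\|_0^*=1/s_i$. Let $E$ be the span of the first $n$ of them.
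We write $[a:b]$ for the product of the singular numbers of the identity $(E,\|\cdot\|_b^*)\to(E,\|\cdot\|_a^*)$. This is a ratio of volumes, hence
$[a:b]\,[b:0]=[a:0]$. We have
\[
  [K:0]=\prod_{i<n}\delta_i(U_K,U_0)\quad\text{and}\quad [l:0]\le\prod_{i<n}\delta_i(U_l,U_0),
\]
the latter because we restrict the adjoint of $X_l\to X_0$ to an $n$-dimensional subspace.
By \eqref{widths} and the choice of $l(q)$ we get, for all $q\le Q$ and large $n$,
\[
  \log\,[l(q):K]\le\sum_{i<n}\log\frac{\delta_i(U_{l(q)},U_0)}{\delta_i(U_K,U_0)}\le \frac{2^{-q-3}}{q}\,n^{1+1/d}.
\]
All singular numbers in the product $[l(q):K]$ are at least $1$, so at most $2^{-q-3}n$ of them exceed $\exp(n^{1/d}/q)$.
Thus $\|\xi\|^*_{l(q)}\le\exp(n^{1/d}/q)\|\xi\|_K^*$ holds on a subspace of $E$ of codimension at most $2^{-q-3}n$.
The intersection $E'$ of these subspaces has codimension at most $n/8$. Let $F$ consist of those $f$ in the span of $\{e_i:n/2\le i<n\}$ for which $\xi_f\in E'$.
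Then $\dim F\ge 3n/8$. Since $s_i\le\delta_i(U_1,U_0)\le\exp(-cn^{1/d})$ for $i\ge n/2$ and large $n$, the claim follows.

\medskip

Now put $n_j=16^j$. We choose $j_0$ and $Q_j\to\infty$ so slowly that the claim applies to $n_j$ and $Q_j$ for all $j\ge j_0$.
We construct a biorthogonal system $(g_i,\xi_i)$ in $H(M)\times H(M)'$ in consecutive blocks, the $j$-th of length $n_j/8$.

When we reach the $j$-th block, at most $n_j/120$ pairs have been chosen, and their functionals are $\|\cdot\|_0$-continuous. Take $K$ and $F$ from the claim.
The $f\in F$ with $\xi_i(f)=0$ and $\langle g_i,f\rangle_K=0$ for all earlier $i$ form a space of dimension at least $n_j/4-n_j/60\ge n_j/8$.
In it we choose $n_j/8$ orthonormal vectors $f_i$ and put $\xi_i=\xi_{f_i}$.
A dense subspace is dense in every closed affine subspace of finite codimension. Hence there are $g_i\in H(M)$ with $\|g_i-f_i\|_K\le\exp(-cn_j^{1/d})$
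on which all functionals chosen so far have the same values as on $f_i$. This keeps the system biorthogonal.

Put $\alpha_i=n_j^{1/d}$ for $i$ in the $j$-th block. Then $\alpha_i$ is comparable to $(i+1)^{1/d}$, so that $\Lambda_0(\alpha)\cong H(\D^d)$.
For fixed $k$ and $q$, \eqref{circles} and \eqref{claim} give
\[
  \|g_i\|_k\le 2C_k\exp(-c\,\theta_k\alpha_i)\quad\text{and}\quad\|\xi_i\|_{l(q)}^*\le\exp(\alpha_i/q)
\]
for all but finitely many $i$. Therefore $Sy=\sum_i y_ig_i$ and $Tf=(\xi_i(f))_i$ define continuous operators $S:\Lambda_0(\alpha)\to H(M)$ and $T:H(M)\to\Lambda_0(\alpha)$,
and $T\circ S$ is the identity.
\end{proof}

Since $H(M)\emb H(\D^d)$ always holds, propositions \ref{zero} and \ref{positive} together with \eqref{akt} yield:

\begin{Theo}\label{dichotomy}
Let $M$ be a connected Stein manifold of dimension $d$.
\begin{enumerate}
\item If $M$ has positive capacity then $\Delta(H(M))=\Delta(H(\D^d))$, and $H(M)$ has a complemented copy of $H(\D^d)$.
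\item If $M$ has zero capacity then $\Delta(H(M))=\Delta(H(\C^d))$, and $H(M)$ has a complemented copy of $H(\C^d)$.
\end{enumerate}
\end{Theo}

\section{Subspaces and linear dimension}

For parabolic $M$ and for $M$ of positive capacity, the subspaces of $H(M)$ can now be read off from \eqref{vogt}, \eqref{vogtwagner}, and \eqref{parabolic}.
It remains to treat the non-parabolic manifolds of zero capacity. We compare them through auxiliary K\"othe spaces, which are variants of Zakharyuta's power spaces of the first type.

Fix $d\in\N$ and a summable sequence $\eps=(\eps_p)_{p\in\N_0}$ of positive numbers. Let $I$ be a countable set whose elements carry labels
$t_i\in\{1,2,4,8,\ldots\}$ and $p_i\in\N_0$, such that each pair $(t,p)$ occurs at most $\eps_pt^d$ times. For $q\in\N$ put
\[
  b_q(t,p)=\begin{cases} e^{-t/q}&\text{if } q\le p,\\ e^{qt}&\text{if } q>p,\end{cases}
\]
and $b_q(i)=b_q(t_i,p_i)$. We call
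\[
  Y=\Big\{y\in\C^I:\sum_{i\in I}b_q(i)|y_i|<\infty\text{ for all }q\in\N\Big\}
\]
a {\em mixed space of density} $\eps$. The $i$-th coordinate behaves as in a power series space of finite type up to the $p_i$-th norm, and as in one of infinite type afterwards.
Since $b_q(i)/b_{2q}(i)\le e^{-t_i/(2q)}$ is summable over $I$, the norms $\sup_i b_q(i)|y_i|$ also define the topology of $Y$.

The density will be dictated by the manifold into which we embed. It is therefore important that it is arbitrary in the following statement.

\begin{Prop}\label{into}
Let $X\emb H(\D^d)$ and $\Delta(H(\C^d))\subseteq\Delta(X)$. Then, for every $\eps$, the space $X$ embeds into a mixed space of density $\eps$.
\end{Prop}

\begin{proof}
Consider $X$ as a subspace of $H(\D^d)$. Order the monomials by their degrees and cut the sequence of Taylor coefficients of $f$ into consecutive blocks
$f_t\in\C^{n(t)}$ of length $n(t)=\lfloor\eps_0t^d\rfloor$, where $t=1,2,4,\ldots$.
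For large $t$ the degrees in this block are comparable to $t$. Hence the seminorms $\sup_te^{-t/q}|f_t|$, $q\in\N$, define the topology of $X$, where $|\cdot|$ is the euclidean norm.
Put
\[
  U=\{f\in X:|f_t|\le e^t\text{ for all }t\}.
\]

Choose $\eta_q>0$ with $\sum_{q\ge p}\eta_q\le\eps_p$ for all $p\ge1$, and put $R_q=(q+1)\eta_q^{-1/d}$.
The assumption on $\Delta(X)$ gives, after rescaling, $V_q\in\UU_0(X)$ with
\[
  \delta_n(V_q,U)<\exp\big(-R_q(n+1)^{1/d}\big)\quad\text{for all }n\in\N_0.
\]
For $n=\lfloor\eta_qt^d\rfloor$ we obtain $V_q\subseteq e^{-(q+1)t}U+L$ with $\dim L\le\eta_qt^d$. The image $E_{t,q}$ of $L$ under $f\mapsto f_t$ thus satisfies
\[
  \dim E_{t,q}\le\eta_qt^d\quad\text{and}\quad \operatorname{dist}(f_t,E_{t,q})\le e^{-qt}\text{ for all }f\in V_q.
\]
Put $F_{t,0}=\C^{n(t)}$ and $F_{t,p}=\sum_{q\ge p}E_{t,q}$ for $p\ge1$. These spaces decrease in $p$, vanish for large $p$, and have dimension at most $\eps_pt^d$.
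We choose an orthonormal basis in each orthogonal difference $F_{t,p}\ominus F_{t,p+1}$ and label its elements by $(t,p)$.
This defines a mixed space $Y$ of density $\eps$.

For a basis vector $i$ with label $(t,p)$ let $y_i(f)$ be the corresponding coordinate of $f_t$.
If $q\le p$ then $b_q(i)|y_i(f)|\le e^{-t/q}|f_t|$. If $q>p$, the basis vector is orthogonal to $E_{t,q}\subseteq F_{t,p+1}$, so that
$b_q(i)|y_i(f)|\le1$ for $f\in V_q$. Hence $f\mapsto(y_i(f))_{i\in I}$ is a continuous map $X\to Y$.
It is an embedding because $b_q(i)\ge e^{-t_i/q}$ implies $\sup_te^{-t/q}|f_t|\le\sum_ib_q(i)|y_i(f)|$.
\end{proof}

In the opposite direction, a single non-constant bounded psh function suffices, however degenerate it is.

\begin{Prop}\label{contains}
If $N$ is not parabolic and $\dim N=d$, there is an $\eps$ such that every mixed space of density $\eps$ embeds into $H(N)$.
\end{Prop}

\begin{proof}
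Let $u$ be a non-constant psh function on $N$ with $\sup u=0$. By the maximum principle, $u$ has a negative maximum on each non-empty compact set.
We can thus choose an exhaustion $K_0\subseteq K_1\subseteq\cdots$ by non-empty holomorphically convex compact sets, and interior points $x_q$ of $K_q$, with
\[
  x_q\notin K_{q-1}\quad\text{and}\quad u(x_q)>-1/q\qquad\text{for all }q\in\N.
\]
We write $|f|_k=\sup_{K_k}|f|$ and $a_k=-\max_{K_k}u$, so that $a_0\ge a_1\ge\cdots>0$.

As $N$ is Stein, there are $e_q\in H(N)$ with $e_q(x_q)=1$, $e_q(x_{q'})=0$ for $q'\ne q$, and $|e_q|_{q-1}\le1/4$.
There are also holomorphic maps $Z_q:N\to\C^d$ with $Z_q(x_q)=0$ which map a neighbourhood of $x_q$ inside $K_q$ biholomorphically onto a neighbourhood of $\overline\D{}^d$.
Let $\PP_m$ be the space of polynomials on $\C^d$ of degree at most $m$, with the euclidean norm of the coefficients.
We write $j_q^mf\in\PP_m$ for the Taylor polynomial of $f$ at $x_q$ in the coordinates $Z_q$. Parseval's identity gives $\|j_q^mf\|\le|f|_q$.

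The main step is the following interpolation statement.

\medskip

There are $c_p\in(0,1]$ for $p\in\N_0$, and $q(k)\in\N$ for $k\in\N$, with this property.
If $t\in\N$, $p,m\in\N_0$, $m+1\le c_pt$, and $P_1,P_2,\ldots\in\PP_m$ are unit vectors, then there is $f\in H(N)$ with
\begin{equation}\label{interpolation}
  j_q^mf=b_q(t,p)P_q\ \text{ for all }q\in\N,\qquad |f|_k\le3\,b_{q(k)}(t,p)\ \text{ for all }k\in\N.
\end{equation}

\medskip

We treat one point at a time. Suppose that $g\in H(N)$ satisfies $|g(x_q)|>\beta>0$.
Fix a small polydisc around $x_q$, in the coordinates $Z_q$, on which $|g|\ge\beta$ and $|e_q|\ge1/2$. For $s\in\N$ put
\[
  h=g^s\,e_q^{m+1}\,(\tilde P\circ Z_q),\quad\text{where}\quad \tilde P=j_q^m\left(\frac{P_q\circ Z_q}{g^s\,e_q^{m+1}}\right).
\]
Then $j_q^mh=P_q$ and $j_{q'}^mh=0$ for $q'\ne q$. Cauchy's estimates on the small polydisc and $\dim\PP_m\le2^{d(m+1)}$ give
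\begin{equation}\label{onepoint}
  |h|_k\le C^{m+1}\big(|g|_k/\beta\big)^s,
\end{equation}
where $C\ge1$ depends on $k,q,g,\beta$, but not on $m$, $s$, or $P_q$.

For $q>p$ we take $g=e_q$, $\beta=1/2$, $s=s_qt$, and $h_q=e^{qt}h$. Since $m+1\le t$ and $|g|_{q-1}/\beta\le1/2$,
we can choose the integer $s_q$, depending only on $q$, so large that
\begin{equation}\label{far}
  |h_q|_{q-1}\le e^{-qt}.
\end{equation}

For $q\le p$ we use $u$. The psh function $u(z)+\log|\zeta|$ on $N\times\C$ is at most $0$ on the compact set
\[
  A=\bigcup_{k\le p}K_k\times\{|\zeta|\le e^{a_k}\},
\]
and it is positive at $(x_q,\theta e^{1/q})$ for some $\theta\in(0,1)$. On a Stein manifold the psh hull and the holomorphic hull coincide.
Hence there is $\Phi=\sum_ng_n(z)\zeta^n\in H(N\times\C)$ with $|\Phi|\le1$ on $A$ and $|\Phi(x_q,\theta e^{1/q})|>1/(1-\theta)$.
By Cauchy's estimates each term of this series has modulus at most $1$ on $A$. One of them must have modulus greater than $1$ at $(x_q,e^{1/q})$,
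and it is not the term with $n=0$ because $(x_q,0)\in A$. We have found $n\in\N$ and $g\in H(N)$, depending only on $p$ and $q$, with
\[
  |g|_k\le e^{-na_k}\text{ for }k\le p\quad\text{and}\quad|g(x_q)|>e^{-n/q}.
\]
We take this $g$, $\beta=e^{-n/q}$, $s=\lceil t/n\rceil$, and $h_q=e^{-t/q}h$. As $t\le sn\le t+n$, \eqref{onepoint} gives
$|h_q|_k\le C^{m+1}e^ne^{-ta_k}$ for $k\le p$. So there is $D_p\ge1$, depending only on $p$, with
\[
  \sum_{q\le p}|h_q|_k\le D_p^{m+1}e^{-ta_k}\quad\text{for all }k\le p.
\]
We choose $c_p\in(0,1]$ with $D_p^{c_p}\le e^{a_p/2}$. The right hand side is then at most $e^{-ta_k/2}$.

By \eqref{far} the series $f=\sum_qh_q$ converges in $H(N)$, and $f$ has the required Taylor polynomials. For $k\le p$ we have
\[
  |f|_k\le e^{-ta_k/2}+2e^{-t}.
\]
For $k>p$, the terms with $q>k$ contribute at most $1$, and by \eqref{onepoint} each of the other $k$ terms grows at most exponentially in $t$.
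Only finitely many $p$ are smaller than a given $k$, so that $|f|_k\le e^{R_kt}$ with a constant $R_k$ independent of $p<k$.
Thus \eqref{interpolation} holds for any integer $q(k)\ge\max\{k,2/a_k,R_k\}$.

\medskip

Now put $\eps_p=2^{-p-3}(c_p/2)^d/d!$ and let $Y$ be a mixed space of density $\eps$ with index set $I$.
If a label $(t,p)$ occurs then $\eps_pt^d\ge1$, and hence $c_pt\ge2$. We can therefore define $m_i=\lfloor c_{p_i}t_i\rfloor-1\in\N$.
If $m_i\le m$ then $t_i<2(m+1)/c_{p_i}$. As the $t_i$ are powers of $2$, the number of such indices is at most
\[
  \sum_{p=0}^\infty2\eps_p\left(\frac{2(m+1)}{c_p}\right)^d=\frac{(m+1)^d}{2\,d!}\le\frac12\dim\PP_m.
\]
We enumerate $I$ as $1,2,\ldots$ so that $m_i$ is non-decreasing. Then $2i\le\dim\PP_{m_i}$.

We construct $f_i\in H(N)$ and unit vectors $P_{i,q}\in\PP_{m_i}$ by induction on $i$. For each $q$ separately, choose $P_{i,q}$ orthogonal to the
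$2(i-1)$ polynomials $P_{i',q}$ and $j_q^{m_i}f_{i'}$ with $i'<i$. Then let $f_i$ be given by \eqref{interpolation} for $t_i,p_i,m_i$ and the sequence $(P_{i,q})_{q\in\N}$.
The functionals
\[
  \xi_{i,q}(f)=\langle j_q^{m_i}f,P_{i,q}\rangle
\]
satisfy $|\xi_{i,q}(f)|\le|f|_q$ and $\xi_{i,q}(f_i)=b_q(i)$. For $i'<i$ we have $\xi_{i,q}(f_{i'})=0$ by construction.
For $i'>i$ the same holds, because $\PP_{m_i}\subseteq\PP_{m_{i'}}$ and hence $\xi_{i,q}(f_{i'})=b_q(i')\langle P_{i',q},P_{i,q}\rangle=0$.
Consequently, $Sy=\sum_iy_if_i$ satisfies
\[
  \sup_ib_k(i)|y_i|\le|Sy|_k\le3\sum_ib_{q(k)}(i)|y_i|\quad\text{for all }k\in\N,
\]
so that $S:Y\to H(N)$ is an embedding.
\end{proof}

Together these propositions extend the theorems of Vogt and Wagner from $\D^d$ and $\C^d$ to all Stein manifolds.

\begin{Theo}\label{subspaces}
Let $N$ be a connected Stein manifold and $X$ a Fr\'echet space.
\begin{enumerate}
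\item If $N$ is not parabolic then $X\emb H(N)$ holds if and only if $X$ has $\uDN$ and $\Delta(H(N))\subseteq\Delta(X)$.
\item If $N$ is parabolic then the same is true with $\DN$ in place of $\uDN$.
\end{enumerate}
\end{Theo}

\begin{proof}
The second statement is the combination of \eqref{vogtwagner} and \eqref{parabolic}, and the conditions in the first one are clearly necessary.
Assume that they hold and put $d=\dim N$. Then $\Delta(H(\D^d))\subseteq\Delta(X)$, hence $X\emb H(\D^d)$ by \eqref{vogt}.
If $N$ has positive capacity we are done by proposition \ref{positive}. Otherwise $\Delta(H(\C^d))\subseteq\Delta(X)$ by proposition \ref{zero}.
Taking $\eps$ from proposition \ref{contains}, we obtain from proposition \ref{into} a mixed space $Y$ of density $\eps$ with $X\emb Y\emb H(N)$.
\end{proof}

To state the classification we assign to each $M$ of dimension $d$ the model
\[
  M_*=\begin{cases}
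   \C^d&\text{if $M$ is parabolic,}\\
   \D\times\C^{d-1}&\text{if $M$ is not parabolic and has zero capacity,}\\
   \D^d&\text{if $M$ has positive capacity.}
  \end{cases}
\]
For $d=1$ the middle case does not occur, since $e^u$ is not harmonic if $u$ is subharmonic and non-constant.

\begin{Theo}\label{main}
For connected Stein manifolds $M$ and $N$ we have $H(M)\emb H(N)$ if and only if the following three conditions hold.
\begin{enumerate}
\item $\dim M\le\dim N$.
\item If $N$ is parabolic then so is $M$.
\item If $\dim M=\dim N$ and $N$ has zero capacity then so has $M$.
\end{enumerate}
In particular, $H(M)$ has the same linear dimension as $H(M_*)$, and $H(M)$ and $H(N)$ have the same linear dimension if and only if $M_*=N_*$.
\end{Theo}

\begin{proof}
By theorem \ref{dichotomy} and \eqref{chain}, the first and the third condition together are equivalent to $\Delta(H(N))\subseteq\Delta(H(M))$.
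The space $H(M)$ always has $\uDN$, and it has $\DN$ precisely if $M$ is parabolic. Theorem \ref{subspaces} thus gives the equivalence.
The last assertions follow because $M_*$ records exactly the dimension of $M$ and whether $M$ is parabolic or has zero capacity, and because $(M_*)_*=M_*$.
\end{proof}

The theorem covers $H(G)$ for every domain $G\subseteq\C^d$, pseudoconvex or not, since $H(G)$ is isomorphic to the space of holomorphic functions on the envelope of holomorphy of $G$.
It classifies up to mutual embedding only, and the isomorphic classification is finer.
In the first and the last case the copy of $H(M_*)$ in $H(M)$ can be taken complemented. We have not been able to decide this in the middle case.

\section{Prominent sets}

Every bounded set $B$ in a Fr\'echet space $X$ satisfies
\[
  \Delta(X)\subseteq\Delta_B(X):=\{\xi\in\R^{\N_0}:\xi_n\delta_n(B,U)\to0\text{ for all }U\in\UU_0(X)\}.
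\]
Demeulenaere, Frerick, and Wengenroth \cite{DFW16} proved that, for nuclear $X$, the intersection of all $\Delta_B(X)$ equals $\Delta(X)$.
Terzio\u{g}lu \cite{Te13} had called $B$ {\em prominent} if already $\Delta_B(X)=\Delta(X)$, and he had found such sets in power series spaces of finite type.
According to \cite{DFW16}, condition $(\overline\Omega)$ is sufficient for the existence of a prominent set. It is necessary for regular K\"othe spaces, but not for $H(\D)\times H(\C)$.
Do\u{g}an \cite{Do19} related prominent sets to the approximate diametral dimension. For Stein manifolds the results of the first section give a complete answer.

\begin{Theo}\label{prominent}
$H(M)$ has a prominent bounded set if and only if $M$ has positive capacity.
\end{Theo}

\begin{proof}
Suppose that $M$ has positive capacity. Take operators $S:H(\D^d)\to H(M)$ and $T:H(M)\to H(\D^d)$ with $T\circ S=\mathrm{id}$ from proposition \ref{positive},
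and a prominent set $B_0$ of $H(\D^d)$. For $B=S(B_0)$ and every $U\in\UU_0(H(\D^d))$ we have $\delta_n(B_0,U)\le\delta_n(B,T^{-1}(U))$. Hence
\[
  \Delta_B(H(M))\subseteq\Delta_{B_0}(H(\D^d))=\Delta(H(\D^d))=\Delta(H(M)),
\]
and $B$ is prominent.

Now let $M$ have zero capacity and let $B$ be bounded. As $B$ is absorbed by every $U_l$, \eqref{widths} and proposition \ref{zero} show that
\[
  \beta_k(n)=n^{-1/d}\log\big(1/\delta_n(B,U_k)\big)\to\infty\quad\text{as }n\to\infty
\]
for every $k$. A diagonal choice yields $R_n\to\infty$ such that, for each $k$, we have $R_n\le\beta_k(n)-1$ for all large $n$.
The sequence $\xi_n=\exp(R_nn^{1/d})$ then belongs to $\Delta_B(H(M))$ but not to $\Delta(H(M))=\Delta(H(\C^d))$.
\end{proof}

The envelope of holomorphy of a bounded domain in $\C^d$ has positive capacity, because the coordinate functions extend to it with the same bounds and $\sum_j|z_j|^2$ is strictly psh there.
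Laurent expansion identifies $H(\D)\times H(\C)$ with $H(\D\setminus\{0\})$, so the example of \cite{DFW16} is an instance of a general fact:

\begin{Cor}
For every bounded domain $G\subseteq\C^d$, the space $H(G)$ has a prominent bounded set and a complemented subspace isomorphic to $H(\D^d)$.
\end{Cor}

\end{document}
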